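\documentclass[aps,prd,notitlepage,nofootinbib,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\mt}{$\mu$-$\tau$ reflection symmetry}
\newcommand{\Dt}{\Delta_\tau}
\newcommand{\Dn}{\Delta_\nu}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{\boldmath RGE-induced $\mu$-$\tau$ symmetry breaking across seesaw thresholds:\\ bounds for an arbitrary singlet sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Below the seesaw scale, supersymmetric renormalization-group running breaks the \mt\ appreciably only for large $\tan\beta$, and a sizable shift of $\delta$ also needs neutrino masses that cosmology disfavors. We impose the symmetry above the seesaw scale and bound its one-loop breaking for any number of right-handed neutrinos, without expanding in the integrated Yukawa couplings $\Dt$ and $\Dn$. When $\Dt$ is negligible, the allowed region is exactly $\sin2\theta_{23}|\sin\delta|\geq1/\cosh\Dn$. Every point of it is attained for every light spectrum, so the mass ordering no longer selects the octant. For finite $\Dt$ we give a closed-form bound. With perturbative couplings, normal ordering, $m_1\leq5$~meV and $\Dt\leq0.05$, it keeps $\delta$ within $36^\circ$ of a maximal value. We also show that the effective mass of neutrinoless double-beta decay departs from its CP-conserving values only at order $\Dt^2$, with a bound that does not depend on the singlet sector.
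\end{abstract}

\maketitle

\section{Introduction}

Reactor experiments have now measured $\theta_{12}$, $\theta_{13}$ and the neutrino mass splittings precisely, while the octant of $\theta_{23}$ and the Dirac phase $\delta$ remain open. In 2020 the T2K collaboration reported the best fit $\sin^2\theta_{23}=0.53$, $\delta=-1.89$~\cite{T2K}. A current global analysis prefers normal ordering, with $\sin^2\theta_{23}=0.546^{+0.017}_{-0.024}$ and $\delta=(194^{+22}_{-20})^\circ$, and disfavors $\delta=270^\circ$ at $1.9\sigma$~\cite{fit}. In $\Lambda$CDM, cosmological data require $\sum m_i<64$~meV at 95\% C.L.~\cite{DESI}, which corresponds to $m_1\lesssim4$~meV.

These numbers test the \mt~\cite{HS,GL,review}, which gives $\theta_{23}=45^\circ$, $\delta=\pm90^\circ$ and trivial Majorana phases. If it holds at a high scale, it is broken by the renormalization-group equations (RGEs). In the minimal supersymmetric standard model (MSSM) below the seesaw scale, the breaking is set by the integrated $\tau$ Yukawa coupling $\Dt$. It ties normal ordering to the upper octant~\cite{LuoXing,Zhou} and can move $\delta$ into the third quadrant~\cite{HXZ}. Huang and Nath~\cite{HN} fitted this scenario to oscillation and mass data, and found that it lowers $\Delta\chi^2$ for T2K from $1.2$ to $0.2$. Their best fit has $\tan\beta=50$ and yet shifts $\delta$ by only $2^\circ$, since a larger shift needs a larger $m_1$. Recent studies~\cite{BD,PD,PDmee} also start the running at the seesaw scale.

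A flavor symmetry of the seesaw Lagrangian, however, may well hold above the singlet masses. The neutrino Yukawa couplings then enter the running and rotate the charged-lepton basis~\cite{AKLRS}. The closest study to ours is that of Nath, Xing and Zhang~\cite{NXZ}. They scanned a model with two singlets at $\tan\beta=30$ numerically, and found shifts of $\theta_{23}$ of about one degree, again towards the upper octant for normal ordering. To our knowledge, it has not been determined how large the breaking can be in a general seesaw model, or which predictions survive.

We answer both questions analytically. We measure the breaking by the angle $\omega\in[0,90^\circ]$ defined by
\begin{equation}\label{eq:omega}
\cos\omega=\sin2\theta_{23}\,|\sin\delta| \;.
\end{equation}
This is the modulus of the Jarlskog invariant divided by its maximum at fixed $\theta_{12}$ and $\theta_{13}$. Neither $|2\theta_{23}-90^\circ|$ nor the distance of $\delta$ from the nearer of $\pm90^\circ$ can exceed $\omega$. Let $\Dn$ be the analogue of $\Dt$ for the largest neutrino Yukawa coupling. Within the one-loop framework of Sec.~\ref{sec:setup}, every symmetric singlet sector gives
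\begin{align}
&\omega\leq\arcsin\left[(1+\tanh\Dt)\tanh\Dn\right]+\arcsin\left(F\sinh\Dt\right) , \label{eq:main}\\
&\Big|\,|m_{ee}|-\big|\textstyle\sum_i\eta_i m_i|U_{ei}|^2\big|\,\Big|\leq B\sinh^2\Dt \quad\text{for some signs }\eta_i=\pm1 \;. \label{eq:mee}
\end{align}
The coefficients $F$ and $B$, given in Eqs.~(\ref{eq:F}) and (\ref{eq:B}), depend only on the low-energy masses, $\theta_{12}$ and $\theta_{13}$. Eq.~(\ref{eq:main}) applies whenever both arguments are at most one. For $\Dt\to0$ it becomes
\begin{equation}\label{eq:cap}
\sin2\theta_{23}\,|\sin\delta|\geq\frac{1}{\cosh\Dn} \;,
\end{equation}
and we construct models that fill this region. Shifts of $10^\circ$ or more in $\delta$ are thus possible with $m_1=0$ and small $\tan\beta$. They cannot be arbitrarily large, because perturbativity gives $\Dn<0.43$. Table~\ref{tab:bounds} lists the resulting limits.

\begin{table}[t]
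\centering
\begin{tabular}{c|c|c|c|ccc|c}\hline
$m_1$ & $\sum m_i$ & $F$ & $B$ & \multicolumn{3}{c|}{upper bound on $\omega$} & $B\sinh^2\Dt$ at $\Dt=0.05$\\
(meV) & (meV) & & (meV) & $\Dt=0.002$ & $\Dt=0.02$ & $\Dt=0.05$ & (meV)\\ \hline
0 & 58.7 & 1.91 & 3.7 & $25^\circ$ & $27^\circ$ & $31^\circ$ & 0.01\\
5 & 65.3 & 3.62 & 59 & $25^\circ$ & $29^\circ$ & $36^\circ$ & 0.15\\
10 & 74.2 & 8.05 & 573 & $25^\circ$ & $34^\circ$ & $49^\circ$ & 1.5\\ \hline
\end{tabular}
\caption{Eqs.~(\ref{eq:main}) and (\ref{eq:mee}) for normal ordering and $\Dn=0.43$, with the bounds rounded up. The inputs are $\sin^2\theta_{12}=0.3033$, $\sin^2\theta_{13}=0.02212$, $\Delta m^2_{21}=7.42\times10^{-5}~{\rm eV}^2$ and $\Delta m^2_{31}=2.506\times10^{-3}~{\rm eV}^2$~\cite{fit}. Each bound also holds for smaller $m_1$, $\Dt$ and $\Dn$. The three values of $\Dt$ correspond roughly to $\tan\beta=10$, 30 and 50.}
\label{tab:bounds}
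\end{table}

Sec.~\ref{sec:setup} defines the framework and derives three inequalities for the running. Sec.~\ref{sec:results} turns them into Eqs.~(\ref{eq:main})--(\ref{eq:cap}) and compares these with data. Sec.~\ref{sec:conclusion} concludes.

\section{Theoretical set-up}\label{sec:setup}

We add any number of singlet superfields $N$ to the MSSM, with
\begin{equation}
W=H_d\,E^{cT}Y_lL+H_u\,N^TYL+\tfrac12N^TMN \;.
\end{equation}
The singlet masses lie between the superpartner scale $\Lambda_{\rm S}$ and the symmetry scale $\Lambda_{\mu\tau}$. At $\Lambda_{\mu\tau}$ the fields are canonical, $Y_l$ is diagonal, and the singlet terms respect the CP transformation $L\to XL^*$, $N\to N^*$. This means
\begin{equation}\label{eq:sym}
Y^*=YX \;,\qquad M^*=M \;,\qquad X=\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix}.
\end{equation}
Any CP transformation of the singlets that squares to one takes this form in a suitable basis. The matrix $\kappa=Y^TM^{-1}Y$ then has the reflection symmetry $\kappa^*=X\kappa X$.

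The superpotential is not renormalized~\cite{GSR}, so we keep $Y_l$, $Y$ and $M$ fixed and let the kinetic terms $L^\dagger ZL$ and $N^TZ_NN^*$ run. A dot denotes the derivative with respect to $t=\ln(\Lambda_{\mu\tau}/\mu)/16\pi^2$, which grows towards low energies. We move the flavor-blind gauge factor of $Z$ into the wave function $z$ of $H_u$. The standard one-loop RGEs~\cite{AKLRS} become
\begin{equation}\label{eq:rge}
\dot Z=2(Q_\tau+Q_\nu) \;,\qquad
\dot Z_N=\frac4z\,YZ^{-1}Y^\dagger \;,\qquad
\frac{\dot z}{z}=2\,\Tr(Z^{-1}Q_\nu)-2G \;,
\end{equation}
with $Z$, $Z_N$ and $z$ equal to one at $t=0$. Here $G=3g_2^2+\frac35g_1^2-3y_t^2$, and
\begin{equation}\label{eq:Q}
Q_\tau=\frac{y_\tau^2}{(Z^{-1})_{\tau\tau}}\,\diag\{0,0,1\} \;,\qquad
Q_\nu=\frac1z\,Y^\dagger D^{-1}Y \;,\qquad
D=Z_N+\frac{M(Z_N^*)^{-1}M}{\mu^2} \;,
\end{equation}
where $y_\tau$ and $y_t$ are the running couplings of the canonical fields.

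The second term of $D$ implements the thresholds. It multiplies the contribution of a singlet of running mass $M_a$ by $\mu^2/(\mu^2+M_a^2)$. At fixed $M_a$, the integral of this factor over $\ln\mu^2$ is $\ln(1+\Lambda_{\mu\tau}^2/M_a^2)$. It therefore agrees with the usual step function at the leading-logarithmic accuracy of one-loop RGEs; finite matching terms are treated in Ref.~\cite{AC}. As in Ref.~\cite{HN}, we omit higher loops and superpartner thresholds. We also omit the tiny flavor-dependent running below $\Lambda_{\rm S}$ and corrections of relative order $m_\mu^2/m_\tau^2$. Our bounds involve no further approximation.

We write $A\leq A'$ if $A'-A$ is positive semidefinite. Let $h$ be the largest eigenvalue of $Z^{-1}Q_\nu$, that is, the square of the largest active neutrino Yukawa coupling. Then
\begin{equation}\label{eq:Delta}
0\leq Q_\tau\leq y_\tau^2Z \;,\qquad 0\leq Q_\nu\leq hZ \;,\qquad
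\Dt\equiv\int_0^ty_\tau^2\,{\rm d}t' \;,\qquad \Dn\equiv\int_0^th\,{\rm d}t' \;.
\end{equation}
In the final results the integrals extend down to $\Lambda_{\rm S}$.

Our first inequality says that the singlets cannot amplify the asymmetry of $Z$. With $\widetilde A\equiv XA^*X$, it reads
\begin{equation}\label{eq:I}
e^{-2\Dt}Z\leq\widetilde Z\leq e^{2\Dt}Z \;.
\end{equation}
The proof adapts the non-expansion arguments known for the Thompson metric on positive matrices~\cite{Thompson,GQ}. Fix $\xi>0$ and put $\lambda=\exp[2\Dt+\xi(1+t)]$. The matrices $\lambda Z-\widetilde Z$ and $\lambda Z_N-Z_N^*$ are positive definite at $t=0$. Suppose there is a first value of $t$ at which one of them has a null vector $x$. Both are still positive semidefinite there.

For a positive matrix $A$, the property $A^*\leq\lambda A$ is equivalent to $A\leq\lambda A^*$. It is therefore inherited by $A^*$ and $A^{-1}$. It is also inherited by sums, and by $MAM$ because $M$ is real and symmetric. Hence it passes from $Z_N$ to $D^{-1}$. In the same way $\widetilde Z^{-1}\leq\lambda Z^{-1}$. Eq.~(\ref{eq:sym}) now gives
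\begin{equation}
\widetilde Q_\nu=\frac1z\,Y^\dagger(D^{-1})^*Y\leq\lambda Q_\nu \;,\qquad
\dot Z_N^*=\frac4z\,Y\widetilde Z^{-1}Y^\dagger\leq\lambda\dot Z_N \;.
\end{equation}
We also have $\widetilde Q_\tau\leq y_\tau^2\widetilde Z\leq\lambda y_\tau^2Z$. Since $\dot\lambda=(2y_\tau^2+\xi)\lambda$, it follows that
\begin{equation}
\frac{\rm d}{{\rm d}t}(\lambda Z-\widetilde Z)\geq\dot\lambda Z-2\widetilde Q_\tau\geq\xi\lambda Z \;,\qquad
\frac{\rm d}{{\rm d}t}(\lambda Z_N-Z_N^*)\geq\xi\lambda Z_N \;.
\end{equation}
The expectation value in $x$ thus has a strictly positive derivative at the point where it reaches zero from above, which is impossible. Letting $\xi\to0$ proves the upper bound in Eq.~(\ref{eq:I}). Applying the tilde to it gives the lower one. The exponent is optimal, since $Z=\diag\{1,1,e^{2\Dt}\}$ for $Y\to0$.

The second inequality limits the $\mu$-$\tau$ mixing in $\Gamma\equiv Z^{-1}$, for any value of $y_\tau$:
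\begin{equation}\label{eq:II}
|\Gamma_{\mu\tau}|\leq\tanh\Dn\,\sqrt{\Gamma_{\mu\mu}\Gamma_{\tau\tau}} \;.
\end{equation}
To see this, take the diagonal matrix $Z_0=1+2\int_0^tQ_\tau\,{\rm d}t'$, which obeys $Z_0\leq Z$. From
\begin{equation}
\frac{\rm d}{{\rm d}t}\left(Z_0-e^{-2\Dn}Z\right)=2\left(1-e^{-2\Dn}\right)Q_\tau+2e^{-2\Dn}(hZ-Q_\nu)\geq0
\end{equation}
we also get $Z\leq e^{2\Dn}Z_0$. The eigenvalues of $Z_0^{1/2}\Gamma Z_0^{1/2}$ therefore lie in $[e^{-2\Dn},1]$, and so do the eigenvalues $\gamma_\pm$ of its $\mu$-$\tau$ block. That block has determinant $\gamma_+\gamma_-$, and the product of its diagonal entries is at most $(\gamma_++\gamma_-)^2/4$. As in Wielandt's inequality, we obtain
\begin{equation}
1-\frac{|\Gamma_{\mu\tau}|^2}{\Gamma_{\mu\mu}\Gamma_{\tau\tau}}\geq\frac{4\gamma_+\gamma_-}{(\gamma_++\gamma_-)^2}\geq\frac1{\cosh^2\Dn} \;,
\end{equation}
where $Z_0$ has canceled on the left. This is Eq.~(\ref{eq:II}).

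The third inequality bounds $\Dn$ itself. Let $y^2$ be the largest eigenvalue of $Y^\dagger Y$, and put $I(t)=\exp(2\int_0^tG\,{\rm d}t')$. If $y^2I\leq8\pi^2$ throughout, then
\begin{equation}\label{eq:III}
\Dn\leq\frac18\ln\left(1+8y^2\int_0^tI\,{\rm d}t'\right) .
\end{equation}
The right side is the familiar solution for a single active Yukawa coupling. For the general case, note that $Z\geq1$, $Z_N\geq1$ and $z\geq1/I$. Hence $\dot Z_N\leq4y^2IZ_N\leq32\pi^2Z_N$. So $\mu^2Z_N$ does not increase with $t$, and $\dot D\geq\dot Z_N$. Next, $h$ is the maximum of $|w^\dagger Yx|^2/(z\,x^\dagger Zx\,w^\dagger Dw)$ over $x$ and $w$. It is locally Lipschitz, and wherever it is differentiable its derivative can be taken at a fixed maximizing pair. We normalize this pair by $x^\dagger Zx=w^\dagger Dw=1$. Then $x^\dagger\dot Zx\geq2h$ and $\dot z/z\geq2h-2G$, while the Cauchy--Schwarz inequality gives $w^\dagger\dot Dw\geq4|w^\dagger Yx|^2/z=4h$. Thus $\dot h/h\leq2G-8h$. With $h(0)\leq y^2$ we find $he^{8\Dn}\leq y^2I$, and one more integration gives Eq.~(\ref{eq:III}).

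For $\Lambda_{\mu\tau}\leq2\times10^{16}$~GeV and $\Lambda_{\rm S}\geq1$~TeV one has $t\leq0.194$ and $g_{1,2}^2<0.55$. Hence $G<2$, $I<2.2$ and $\int I\,{\rm d}t<0.294$. The perturbativity condition $y^2\leq4\pi$ then gives $\Dn<0.43$, whatever the number of singlets.

It remains to identify the charged leptons at low energies. We normalize the doublets by $L=TL'$, where $TT^\dagger=Z^{-1}$ and $T$ is upper triangular with a positive diagonal. This choice is known from studies of K\"ahler corrections~\cite{King}. The matrix $Y_lT$ is triangular, with rows of order $y_e$, $y_\mu$ and $y_\tau$. The components of $L'$ are therefore the $e$, $\mu$ and $\tau$ doublets, up to the neglected mass ratios. In this basis the light mass matrix is a real multiple of $T^T\kappa T$, which we call $M_\nu$. The high-scale symmetry acts on it through $K=T^{-1}XT^*$:
\begin{equation}\label{eq:K}
K^TM_\nu K=M_\nu^* \;,\qquad KK^*=1 \;,\qquad K(1,0,0)^T=(1,0,0)^T \;.
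\end{equation}
Because $K^{-1}=K^*$, the singular values of $K$ have the form $e^{\epsilon},1,e^{-\epsilon}$ with $\epsilon\geq0$. Moreover $(K^\dagger K)^*=T^\dagger\widetilde ZT$ and $T^\dagger ZT=1$, so Eq.~(\ref{eq:I}) gives
\begin{equation}\label{eq:eps}
\epsilon\leq\Dt \;.
\end{equation}
The singlets can thus turn $K$ away from $X$, but its departure from unitarity is limited by $\Dt$ alone.

\section{Results}\label{sec:results}

We first go to the mass basis. The masses $m_i$ are distinct, either ordering is allowed, and the lightest mass may vanish. We choose the column phases of the mixing matrix so that $u_i\equiv U_{ei}>0$. The Majorana phases then sit in $U^TM_\nu U=\diag\{m_ie^{i\alpha_i}\}$. In the standard parametrization, the $\mu$ and $\tau$ rows of $U$ form the matrix $VR$, where
\begin{equation}\label{eq:VR}
V=P\begin{pmatrix}c_{23}&s_{23}e^{i\delta}\\-s_{23}&c_{23}e^{i\delta}\end{pmatrix},\qquad
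R=\begin{pmatrix}-s_{12}&c_{12}&0\\-s_{13}c_{12}&-s_{13}s_{12}&c_{13}\end{pmatrix}.
\end{equation}
Here $P$ is a diagonal matrix of unphysical phases. The rows of $R$ are an orthonormal basis of the real plane orthogonal to $u$.

For $C=U^\dagger KU^*$, Eq.~(\ref{eq:K}) becomes
\begin{equation}\label{eq:C}
m_je^{i\alpha_j}C_{ji}=m_ie^{-i\alpha_i}C_{ij}^* \;,\qquad CC^*=1 \;,\qquad Cu=u \;.
\end{equation}
Put $a_{ij}=C_{ij}-C_{ji}$. Since $C$ has the same singular values as $K$,
\begin{equation}\label{eq:a}
\sum_{i<j}|a_{ij}|^2=\Tr C^\dagger C-\Tr CC^*=4\sinh^2\epsilon\leq4\sinh^2\Dt \;.
\end{equation}
The first relation in Eq.~(\ref{eq:C}) gives $m_j|C_{ji}|=m_i|C_{ij}|$. Combined with $|a_{ij}|\geq\big||C_{ij}|-|C_{ji}|\big|$, this yields
\begin{equation}\label{eq:off}
|C_{ij}|\leq\frac{m_j}{|m_j-m_i|}\,|a_{ij}| \qquad(i\neq j) \;.
\end{equation}

We now derive Eq.~(\ref{eq:main}) by computing the $\mu$-$\tau$ block $k$ of $K$ in two ways. In the flavor basis, let $p=T_{\mu\tau}/T_{\mu\mu}$ and $r=T_{\tau\tau}/T_{\mu\mu}$. Eq.~(\ref{eq:II}) says that $|p|\leq\tanh\Dn\sqrt{1+|p|^2}$, and direct multiplication gives
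\begin{equation}\label{eq:k}
k=\frac1r\begin{pmatrix}-p&r^2-|p|^2\\1&p^*\end{pmatrix}
=\cosh\epsilon'\,S+\sinh\epsilon'\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\sinh\epsilon'\equiv\frac{1+|p|^2-r^2}{2r} \;.
\end{equation}
The symmetric matrix $S$ defined here is unitary: its columns are orthogonal and of equal length, and $\det k=-1$ implies $\det S=-1$. The singular values of $k$ are $e^{\pm\epsilon'}$, because $\Tr k^\dagger k=2\cosh2\epsilon'$. As $k$ is a block of $K$, we have $|\epsilon'|\leq\epsilon$. The second row of $k$ has length $\sqrt{1+|p|^2}/r\leq e^{|\epsilon'|}$, so
\begin{equation}\label{eq:Stt}
|S_{\tau\tau}|=\frac{|p|}{r\cosh\epsilon'}\leq\frac{e^{|\epsilon'|}}{\cosh\epsilon'}\tanh\Dn\leq(1+\tanh\Dt)\tanh\Dn \;.
\end{equation}

In the mass basis, $k=V(RCR^T)V^T$. Thus $S=VS'V^T$, where the unitary matrix $S'$ is the symmetric part of $RCR^T$ divided by $\cosh\epsilon'$. Let $v$ be the second row of $V$. Then $S_{\tau\tau}=vS'v^T$, while Eq.~(\ref{eq:VR}) gives $|vv^T|=\sin\omega$. The angle $\angle(x,x')=\arccos|x'x^\dagger|$ between unit row vectors obeys the triangle inequality. Writing $\angle(vS',v^*)\leq\angle(vS',v)+\angle(v,v^*)$, we get
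\begin{equation}\label{eq:tri}
\omega\leq\arcsin|S_{\tau\tau}|+\angle(vS',v) \;.
\end{equation}
The sine of the last angle is the length of the component of $vS'$ orthogonal to $v$. A multiple of the identity in $S'$ does not contribute to it. Hence
\begin{equation}\label{eq:sin}
\sin\angle(vS',v)\leq\big\|\,[R(C-1)R^T]_0\,\big\| \;,
\end{equation}
where $[\cdots]_0$ is the traceless symmetric part and the norm is the operator norm.

To bound this norm, let ${\bf e}_i$ be the unit vectors of the mass basis and put $d_{ij}={\bf e}_j/u_j-{\bf e}_i/u_i$. Then
\begin{equation}
C-1=\sum_{i<j}\left(a_{ij}u_j\,{\bf e}_id_{ij}^T-C_{ji}u_iu_j\,d_{ij}d_{ij}^T\right),
\end{equation}
because both sides have the same off-diagonal entries and both annihilate $u$. For real two-component vectors, $\|[x\,x'^T]_0\|=|x||x'|/2$. The lengths needed are $|R{\bf e}_i|=(1-u_i^2)^{1/2}$ and $|Rd_{ij}|=(u_i^2+u_j^2)^{1/2}/(u_iu_j)$. Using Eq.~(\ref{eq:off}) for $C_{ji}$, the norm in Eq.~(\ref{eq:sin}) is at most $\frac12\sum_{i<j}f_{ij}|a_{ij}|$, where
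\begin{equation}\label{eq:F}
f_{ij}=\frac{\sqrt{(1-u_i^2)(u_i^2+u_j^2)}}{u_i}+\frac{m_i}{|m_j-m_i|}\,\frac{u_i^2+u_j^2}{u_iu_j} \;,\qquad
F\equiv\sqrt{f_{12}^2+f_{13}^2+f_{23}^2} \;.
\end{equation}
By Eq.~(\ref{eq:a}) and the Cauchy--Schwarz inequality, this is at most $F\sinh\Dt$. Together with Eqs.~(\ref{eq:Stt}) and (\ref{eq:tri}), it proves Eq.~(\ref{eq:main}). Note that the usual enhancement factors $1/\theta_{13}$ and $m_1/(m_2-m_1)$ multiply $\Dt$ only, and never $\Dn$.

For $\Dt\to0$ the bound is $\sin\omega\leq\tanh\Dn$, which is Eq.~(\ref{eq:cap}). This limit holds equally with step-function thresholds. In that case too $\widetilde Z=Z$ by symmetry, and Eq.~(\ref{eq:II}) did not use the form of $D$.

Next we show that Eq.~(\ref{eq:cap}) cannot be improved. Take a Dirac pair of singlets, of the type introduced in Ref.~\cite{WW}, with real $y$ and $M_0$:
\begin{equation}\label{eq:pair}
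W\supset\frac{y}{\sqrt2}\,H_uN_1(L_\mu+L_\tau)+M_0N_1N_2 \;.
\end{equation}
It satisfies Eq.~(\ref{eq:sym}) and does not contribute to $\kappa$. With $n=(0,1,1)^T/\sqrt2$ we have $Q_\nu\propto nn^T$ at all scales, so $Z=1+(e^{2\Dn}-1)nn^T$. This gives $p=-\sinh\Dn$, $r=\cosh\Dn$ and
\begin{equation}\label{eq:Kpair}
K=\begin{pmatrix}1&0&0\\0&\tanh\Dn&{\rm sech}\,\Dn\\0&{\rm sech}\,\Dn&-\tanh\Dn\end{pmatrix}.
\end{equation}
Now choose any masses $m_i$, signs $\eta_i$ and angles $\theta_{12}$, $\theta_{13}$, and any $(\theta_{23},\delta)$ with $\sin\omega=\tanh\Dn$. The corresponding mixing matrix has $UU^T=\diag\{1,VV^T\}$. The block $VV^T$ is symmetric and unitary, with diagonal entries of modulus $\sin\omega$. The two phases in $P$ can therefore be chosen so that $UU^T=K$.

We add one further singlet for each nonzero $m_i$. Its Yukawa couplings are the $i$th row of $Y'=y'U^\dagger T^{-1}$, with $y'$ real, and its real Majorana mass is proportional to $y'^2\eta_i/m_i$. The symmetry condition $Y'^*=Y'X$ is the same as $UU^T=K$, so it holds. These singlets give $M_\nu=U^*\diag\{\eta_im_i\}U^\dagger$, as required. Their own effect on the running is of order $y'^2$, which is about $10^{-6}$ for singlet masses near $10^9$~GeV. Up to this negligible effect, every point on the boundary of Eq.~(\ref{eq:cap}) is realized. Lowering $y$ takes $\Dn$ continuously to zero and fills the interior.

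To estimate the couplings needed, we use the single-coupling solution in Eq.~(\ref{eq:III}) between $2\times10^{16}$~GeV and $M_0=10^5$~GeV. We set $I\simeq1$, since the top and gauge terms in $G$ largely cancel. Then $y=1$, 2 and 3 give $\Dn\simeq0.11$, $0.23$ and $0.32$, or $\omega\simeq6^\circ$, $13^\circ$ and $18^\circ$. The comparison with earlier work and with data is as follows.
\begin{itemize}
\item The boundary of Eq.~(\ref{eq:cap}) contains both points $\sin^2\theta_{23}=(1\pm\tanh\Dn)/2$ at $\delta=270^\circ$. It also contains both points $\delta=270^\circ\pm\omega$ at $\theta_{23}=45^\circ$. The correlations of ordering, octant and quadrant found in Refs.~\cite{LuoXing,Zhou,HXZ,HN,NXZ} therefore do not follow from the symmetry for a general singlet sector.

\item The present value $\sin^2\theta_{23}=0.546$ needs $\Dn=0.092$, or $y\simeq0.9$, at any $m_1$. With $\tau$ loops alone and $m_1=0$, the first-order formula of Refs.~\cite{HXZ,HN} needs $\Dt\gtrsim0.07$, above the value for $\tan\beta=50$. The T2K point of Ref.~\cite{T2K} has $\omega=18.6^\circ$ and needs $\Dn=0.33$. This is close to the perturbative limit, where higher loops will change the required $y$.

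\item The point $\sin^2\theta_{23}=0.54$, $\delta=1.44\pi$ needs $\Dn=0.21$, or $y\simeq1.8$. For the four data sets in Table~I of Ref.~\cite{HN}, the function $\chi^2_{\mu\tau}$ defined there equals $0.1$, $0.2$, $0.4$ and $1.3$ at this point. The other observables can be kept at their preferred values, including $m_1=0$. The minima of $\Delta\chi^2$ found there were $0.2$, $0.4$, $1.0$ and $2.3$. Our model has more parameters, so we attach no p-value to this comparison.

\item The current $1\sigma$ interval $174^\circ\leq\delta\leq216^\circ$~\cite{fit} requires $\omega\geq54^\circ$, which exceeds every bound in Table~\ref{tab:bounds}. No perturbative singlet sector reaches it for $m_1\leq10$~meV and $\Dt\leq0.05$. The symmetry is not yet excluded, since $\delta=270^\circ$ is allowed at $2\sigma$.
\end{itemize}

Finally, we turn to neutrinoless double-beta decay. Eq.~(\ref{eq:K}) shows that $m_{ee}=(M_\nu)_{ee}$ is real, so $m_{ee}=\sum_im_iu_i^2\cos\alpha_i$. For $m_i\neq0$, Eq.~(\ref{eq:C}) shows that $e^{i\alpha_i}C_{ii}$ is real. Thus $\sin\alpha_i={\rm Im}[e^{i\alpha_i}(1-C_{ii})]$. Using $Cu=u$ and then Eqs.~(\ref{eq:a}) and (\ref{eq:off}), we find
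\begin{equation}\label{eq:alpha}
u_i^2\sin^2\alpha_i\leq\Big|\sum_{j\neq i}C_{ij}u_j\Big|^2\leq4\sinh^2\Dt\sum_{j\neq i}\frac{m_j^2u_j^2}{(m_j-m_i)^2} \;.
\end{equation}
Let $\eta_i$ be the sign of $\cos\alpha_i$, so that $|\cos\alpha_i-\eta_i|\leq\sin^2\alpha_i$. Multiplying Eq.~(\ref{eq:alpha}) by $m_i$ and summing proves Eq.~(\ref{eq:mee}), with
\begin{equation}\label{eq:B}
B=4\sum_i\sum_{j\neq i}\frac{m_im_j^2u_j^2}{(m_j-m_i)^2} \;.
\end{equation}
The four choices of relative signs give the four branches of $|m_{ee}|$ predicted by the unbroken symmetry. The singlets can move $\delta$ substantially, but for $\Dt\to0$ the Majorana phases move with it and $|m_{ee}|$ stays on these branches. For $m_1=0$, $\Dt\leq0.05$ and the inputs of Table~\ref{tab:bounds}, every symmetric singlet sector gives $|m_{ee}|=1.45$ or $3.66$~meV, with a radiative shift below $0.01$~meV.

\section{Conclusion}\label{sec:conclusion}

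We have bounded the one-loop breaking of the \mt\ in the supersymmetric type-I seesaw with an arbitrary symmetric singlet sector. At small $\tan\beta$ the allowed region of $\theta_{23}$ and $\delta$ is exactly Eq.~(\ref{eq:cap}). It does not depend on the light masses and covers both octants, so the radiative explanation of the data needs neither large $\tan\beta$ nor a sizable $m_1$. Two predictions hold for all singlet sectors: CP violation stays large for perturbative couplings and hierarchical masses, and $|m_{ee}|$ stays near its four symmetric branches. If normal ordering, a small $m_1$ and $\delta$ near $180^\circ$ are all confirmed, the running considered here cannot save the symmetry.

These results hold at one loop, with the thresholds of Eq.~(\ref{eq:Q}). The coefficients $F$ and $B$ are not claimed to be optimal, and the bounds become weak when $m_1\simeq m_2$ and $\tan\beta$ is large. Large singlet couplings can also induce $\tau\to\mu\gamma$ through the slepton masses~\cite{BM}. That constraint depends on how supersymmetry is broken, and it could reduce the usable range of $\Dn$ in a given model.

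\end{document}
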